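\documentclass[12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\Sub}{\mathcal{K}}
\newcommand{\dcp}{\mathscr{D}_{\mathcal{G}}}
\newcommand{\dumb}{\mathcal{D}[\tfrac{V}{2},\tfrac{V}{2}]}
\newcommand{\tp}[1]{\mathcal{L}[#1]}
\newcommand{\dd}{\,\mathrm{d}}

\title[A level set proof of the dumbbell and tadpole bounds]
{A level set proof of the dumbbell and tadpole bounds for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

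\begin{abstract}
We give a short proof of a theorem of Berkolaiko, Kennedy, Kurasov and
Mugnolo: if the total length of a compact connected metric graph and the
length of its doubly connected part are prescribed, then the spectral gap of
the Laplacian with natural vertex conditions is smallest for the symmetric
dumbbell. Their companion bound, in terms of a tadpole, is proved at the same
time.

The argument uses neither surgery nor symmetrisation. To each level of an
eigenfunction we assign an angle, which increases from $0$ to $\pi$, and we
bound its derivative by the Cauchy--Schwarz inequality. Integrating this bound
gives the secular equations of the dumbbell and the tadpole, in the form of
inequalities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A basic task of spectral geometry is to bound eigenvalues by quantities that
can be read off from the shape of the underlying space. For the Laplacian with
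natural vertex conditions on a compact connected metric graph $\Graph$ of
total length $L$, the model result is Nicaise's inequality
$\lambda_2^N(\Graph)\geq\pi^2/L^2$ for the spectral gap \cite{Nic87}; see also
\cite{Fri05}. Cycles improve the bound. Kurasov and Naboko \cite{KurNab14}
raised it to $4\pi^2/L^2$ for Eulerian graphs, and Band and L\'evy
\cite{BanLev17} did so for all graphs without bridges. Higher edge
connectivity is treated in \cite{BKKM17}.

Berkolaiko, Kennedy, Kurasov and Mugnolo found the sharp bound between these
two extremes. If the edges of $\Graph$ that lie on cycles have total length
$V$, then $\lambda_2^N(\Graph)$ is at least the spectral gap of the
\emph{dumbbell} of length $L$ with two loops of length $V/2$
\cite[Theorem~6.3]{BKKM19}. If $V$ is instead the length of one connected
component of the union of these edges, then the dumbbell may be replaced by
the \emph{tadpole} with a loop of length $V$ \cite[Theorem~6.5]{BKKM19}.

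Their proof deforms $\Graph$ in four stages. The graph is glued into a chain
of pumpkins, each pumpkin is symmetrised, the thick pumpkins are moved to the
ends, and the two resulting loops are balanced. This requires interlacing and
symmetrisation theorems, Sturm--Liouville theory for pumpkin chains,
Hadamard's formula for the derivative of an eigenvalue with respect to an edge
length, and continuity of the spectrum as edges collapse. The only other
account we know of, in Kennedy's lecture notes \cite{Ken24}, goes through the
same four stages.

Here we prove both theorems in full by one-variable calculus, leaving the
graph unchanged. Given an eigenfunction $\psi$ with eigenvalue $k^2$, we follow
the argument of the complex number
\[
  -2t+ik\int_{\{\psi>t\}}\psi\dd x
\]
as $t$ runs through the values of $\psi$. This \emph{phase} increases from $0$
to $\pi$. Each increase uses up a definite length of the graph, and it uses up
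more at the levels that $\psi$ attains on a cycle. The additional length is
least when the phase is near $0$ or $\pi$, which explains why the loops of the
optimal graphs sit at the ends.

The individual ingredients are classical. The Cauchy--Schwarz inequality on
level sets, with the number of preimages playing the role of perimeter,
underlies Friedlander's symmetrisation \cite{Fri05}. That a cycle forces two
preimages is the observation behind the bound of Band and L\'evy
\cite{BanLev17}. Integrating the equation over superlevel sets is the method
of Talenti \cite{Tal76} and Chiti \cite{Chi82}; on metric graphs, the flux
through level sets appears in work on Kohler--Jobin inequalities
\cite{MugPlu23,Ozc26}. The phase is a version of Pr\"ufer's angle \cite{Pru26},
and the one-dimensional optimisation in the background is of the kind solved
by Kre\u{\i}n for strings \cite{Kre55} (see Remark~\ref{rem:string}). Our
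contribution is to combine these ideas into a single estimate that replaces
all four stages. No result from these papers is used in the proofs.

Section~\ref{sec:prelim} fixes notation. Our two tools are stated in
Section~\ref{sec:tools} and proved in Section~\ref{sec:proofs}. In
Section~\ref{sec:models} we write down one eigenfunction of each comparison
graph, and in Section~\ref{sec:main} we deduce the main result,
Theorem~\ref{thm:main}.

\section{Preliminaries and notation}
\label{sec:prelim}

Throughout, $\Graph$ is a connected metric graph with finitely many edges and
total length $L\in(0,\infty)$. Loops and parallel edges are permitted. We write
$|\cdot|$ for Lebesgue measure, both on $\Graph$ and on the real line.

The Laplacian acts as $-\mathrm{d}^2/\mathrm{d}x^2$ on each edge, subject to
\emph{natural} vertex conditions: functions are continuous, and their outgoing
derivatives sum to zero at each vertex (Kirchhoff's condition). It is
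self-adjoint with eigenvalues $0=\lambda_1^N<\lambda_2^N\leq\cdots$, and its
kernel consists of the constants; see \cite{BerKuc13}. Eigenfunctions are taken
to be real. Declaring an interior point of an edge to be a vertex does not
change the operator.

\begin{definition}
\label{def:graphs}
\begin{enumerate}
\item The \emph{doubly connected part} $\dcp$ is the union of the closed edges
of $\Graph$ that lie on a cycle, that is, of the edges that are not bridges.
\item For $V\in[0,L]$, the \emph{tadpole} $\tp{V}$ is a loop of length $V$
attached to one end of an edge of length $L-V$, called the handle.
\item The \emph{symmetric dumbbell} $\dumb$ consists of a handle of length
$L-V$ with a loop of length $V/2$ attached to each end.
\end{enumerate}
\end{definition}

Edges of length zero are contracted. Thus both comparison graphs are intervals
if $V=0$, while for $V=L$ they are a loop and a figure-8, respectively.

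\section{Two tools}
\label{sec:tools}

Both tools involve the functions
\begin{equation}
\label{eq:h}
  h(s):=\frac{2}{\cos^2s+4\sin^2s},\qquad H(s):=\int_0^s h(r)\dd r .
\end{equation}
Clearly $0<h\leq2$. Since $h$ is the derivative of the argument of
$\cos s+2i\sin s$, we have
\begin{equation}
\label{eq:polar}
  \cos s+2i\sin s=R(s)e^{iH(s)}\quad\text{with }R(s)>0,
  \qquad\text{and}\qquad H(\pi)=\pi .
\end{equation}

The first tool contains everything we need to know about the graph.

\begin{lemma}[The phase]
\label{lem:phase}
Let $k>0$ and suppose that $k^2$ is an eigenvalue of $\Graph$. Then there is a
continuous function $\Theta:\Graph\to[0,\pi]$ such that, for every Borel set
$S\subset[0,\pi]$,
\begin{align}
  \int_S h\dd s&\leq k\,|\Theta^{-1}(S)|,\label{eq:all}\\
  2|S|&\leq k\,|\Theta^{-1}(S)|\qquad\text{if }S\subset\Theta(\dcp).
  \label{eq:cycle}
\end{align}
\end{lemma}

The second says that the integral of $h$ is largest near the ends of $[0,\pi]$.
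Its first part is an instance of the bathtub principle
\cite[Theorem~1.14]{LieLos01}.

\begin{lemma}
\label{lem:bathtub}
Every Borel set $S\subset[0,\pi]$ satisfies $\int_S h\dd s\leq2H(|S|/2)$. If
$S$ is an interval, then $\int_S h\dd s\leq H(|S|)$.
\end{lemma}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:phase}}

Let $\psi$ be an eigenfunction for $k^2$, with range $[a,b]$. Since
$\int_\Graph\psi\dd x=0$, we have $a<0<b$. On each edge, $\psi$ either vanishes
identically or is a sinusoid with finitely many critical points, which we
declare to be vertices. Call $t\in[a,b]$ \emph{regular} if it is not the value
of $\psi$ at a vertex. All but finitely many levels are regular.

\smallskip
\textbf{Step 1: level sets.} For regular $t$, the set $\{\psi=t\}$ consists of
a finite number $n(t)\geq1$ of points, at each of which $\psi'\neq0$. Put
\[
  \rho(t):=\sum_{\psi(x)=t}\frac{1}{|\psi'(x)|},\qquad
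  F(t):=\int_{\{\psi>t\}}\psi\dd x .
\]
The function $\rho$ is positive and continuous at regular levels, and $F$ is
defined on all of $[a,b]$. Substituting $t=\psi(x)$ on each edge where
$\psi\not\equiv0$, we obtain
\begin{equation}
\label{eq:substitution}
  \int_E\rho\dd t\leq|\psi^{-1}(E)|\quad\text{for Borel }E\subset[a,b],
  \qquad\qquad F(t)=\int_t^b r\rho(r)\dd r .
\end{equation}
(Edges where $\psi\equiv0$ can only add to $|\psi^{-1}(E)|$, and they contribute
nothing to $F$.) Hence $F$ is continuous, and $F'(t)=-t\rho(t)$ at regular
levels. As $F(a)=\int_\Graph\psi\dd x=0$ and $F(b)=0$, it follows that $F>0$ on
$(a,b)$.

Now integrate $k^2\psi=-\psi''$ over $\{\psi>t\}$, for regular $t$. The vertex
terms cancel by Kirchhoff's condition, and there remains
$k^2F(t)=\sum_{\psi(x)=t}|\psi'(x)|$. The Cauchy--Schwarz inequality therefore
gives
\begin{equation}
\label{eq:cs}
  n(t)^2\leq k^2F(t)\rho(t).
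\end{equation}

\smallskip
\textbf{Step 2: the angle.} The curve $z(t):=-2t+ikF(t)$, $t\in[a,b]$, runs from
the positive to the negative real axis through the open upper half-plane. Its
argument $\theta(t)$ is thus continuous, with $\theta(a)=0$ and $\theta(b)=\pi$.
At regular levels, $\theta'=\operatorname{Im}(\bar zz')/|z|^2$, and
\eqref{eq:cs} in the form $F\leq k^2F^2\rho/n^2$ yields
\begin{equation}
\label{eq:speed}
  0<2\theta'=k\,\frac{4t^2\rho+4F}{4t^2+k^2F^2}
  \leq k\rho\,\frac{4t^2+4k^2F^2/n^2}{4t^2+k^2F^2}
  =k\rho\Big(\cos^2\theta+\frac{4}{n^2}\sin^2\theta\Big).
\end{equation}
In particular, $\theta$ is an increasing bijection from $[a,b]$ to $[0,\pi]$,
and it is $C^1$ off a finite set. We define $\Theta:=\theta\circ\psi$.

\smallskip
\textbf{Step 3: integration.} Given $S$, let $E:=\theta^{-1}(S)$, so that
$\psi^{-1}(E)=\Theta^{-1}(S)$. Since $n\geq1$, \eqref{eq:speed} gives
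$h(\theta)\theta'\leq k\rho$. Integrating over $E$ and using
\eqref{eq:substitution}, we obtain \eqref{eq:all}.

If $S\subset\Theta(\dcp)$, then every regular $t\in E$ is attained at a point
of a cycle. The function $\psi-t$ changes sign at that point, so it has a
second zero on the cycle. Hence $n(t)\geq2$, and \eqref{eq:speed} gives
$2\theta'\leq k\rho$. Integrating over $E$ proves \eqref{eq:cycle}. \qed

\subsection{Proof of Lemma~\ref{lem:bathtub}}

On $[0,\pi]$, $h(s)$ is an increasing function of $|s-\pi/2|$. Let
$\sigma:=|S|$ and $S^*:=[0,\sigma/2]\cup[\pi-\sigma/2,\pi]$. Then
$h\geq h(\sigma/2)$ on $S^*$ and $h\leq h(\sigma/2)$ on $[0,\pi]\setminus S^*$.
Since $|S^*|=|S|$, this gives $\int_Sh\leq\int_{S^*}h=2H(\sigma/2)$.

If $S$ is an interval with endpoints $c$ and $c+\sigma$, we may assume by
symmetry that its midpoint is at most $\pi/2$. Then $h(s+\sigma)\leq h(s)$ for
$0\leq s\leq c$, whence $\int_Sh=H(c+\sigma)-H(c)\leq H(\sigma)$. \qed

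\section{Dumbbells and tadpoles}
\label{sec:models}

Fix $V\in[0,L]$. We index the comparison graphs by their number $j$ of loops,
writing $\Graph_1:=\tp{V}$ and $\Graph_2:=\dumb$. For $j=1,2$, the function
\begin{equation}
\label{eq:secular}
  \Phi_j(k):=k(L-V)+jH\Big(\frac{kV}{2j}\Big),\qquad k\geq0,
\end{equation}
is continuous and increases strictly from $0$ to $\infty$. Let $\kappa_j>0$ be
the solution of $\Phi_j(\kappa_j)=\pi$.

\begin{proposition}
\label{prop:models}
The number $\kappa_j^2$ is an eigenvalue of $\Graph_j$. In particular,
$\kappa_j^2\geq\lambda_2^N(\Graph_j)$.
\end{proposition}

\begin{proof}
Write $\kappa:=\kappa_j$ and $s:=\kappa V/(2j)$. On one loop let
$u:=\cos\kappa y$, where $y$ is the distance from the point of the loop
opposite the handle. At distance $x$ along the handle, let
\[
  u:=\cos s\cos\kappa x-2\sin s\sin\kappa x=R(s)\cos\big(\kappa x+H(s)\big),
\]
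the equality being a consequence of \eqref{eq:polar}. At the junction $u$ is
continuous, with value $\cos s$, and its outgoing derivatives $\kappa\sin s$,
$\kappa\sin s$ and $-2\kappa\sin s$ sum to zero.

If $j=1$, then $\kappa(L-V)+H(s)=\pi$, so $u'=0$ at the free end of the handle.
If $j=2$, then $\kappa(L-V)/2+H(s)=\pi/2$, so $u$ vanishes at the midpoint of
the handle, and we extend $u$ to the other half of the dumbbell by odd
reflection. Either way, $u$ is an eigenfunction. This includes the degenerate
cases: $u=\cos(\pi x/L)$ if $V=0$, and $u=\pm\cos(2\pi y/L)$ on the loops if
$V=L$.
\end{proof}

\section{The bound in terms of the doubly connected part}
\label{sec:main}

We can now prove the main result. Part~(1) with $\Sub=\dcp$ is
\cite[Theorem~6.3]{BKKM19}, and part~(2) with $\Sub$ a connected component of
$\dcp$ is \cite[Theorem~6.5]{BKKM19}. The empty set counts as connected.

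\begin{theorem}
\label{thm:main}
Let $\Graph$ be a compact connected metric graph of total length $L$, and let
$\Sub$ be a closed subset of $\dcp$ with $|\Sub|=V\in[0,L]$. Then
\begin{enumerate}
\item $\lambda_2^N(\Graph)\geq\lambda_2^N(\dumb)$;
\item if $\Sub$ is connected, $\lambda_2^N(\Graph)\geq\lambda_2^N(\tp{V})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j=2$ in case (1) and $j=1$ in case (2). Write $\lambda_2^N(\Graph)=k^2$
with $k>0$, take $\Theta$ from Lemma~\ref{lem:phase}, and put
\[
  S:=\Theta(\Sub),\qquad M:=|\Theta^{-1}(S)|\geq V .
\]
The set $S$ is compact, and it is an interval in case (2). By \eqref{eq:cycle}
we have $|S|\leq kM/2$, so Lemma~\ref{lem:bathtub} gives
$\int_Sh\leq jH(kM/(2j))$. By \eqref{eq:all}, applied to the complement of $S$,
we have $\int_{[0,\pi]\setminus S}h\leq k(L-M)$. Adding these estimates,
\[
  \pi=\int_0^\pi h\dd s
  \leq k(L-M)+jH\Big(\frac{kM}{2j}\Big)
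  \leq k(L-V)+jH\Big(\frac{kV}{2j}\Big)=\Phi_j(k),
\]
where the second inequality holds because $M\geq V$ and $H'\leq2$. Hence
$k\geq\kappa_j$, and Proposition~\ref{prop:models} gives
$k^2\geq\lambda_2^N(\Graph_j)$.
\end{proof}

\begin{remark}
Applied to $\Graph=\Graph_j$, the proof shows that
$\lambda_2^N(\Graph_j)=\kappa_j^2$, so both bounds are explicit. For example,
if $0<V<L$, then $\kappa_2$ is the smallest positive solution of
\[
  2\tan\frac{\kappa V}{4}\,\tan\frac{\kappa(L-V)}{2}=1 .
\]
For $V=0$ and $V=L$ we find $\kappa_j=\pi/L$ and $\kappa_j=2\pi/L$, which are
the bounds of Nicaise and of Band and L\'evy.
\end{remark}

\begin{remark}
\label{rem:string}
Suppose that $\psi$ does not vanish on any edge, and regard $F$ as a function
of $m=|\{\psi<t\}|\in[0,L]$. Then \eqref{eq:cs} reads
$-\mathrm{d}^2F/\mathrm{d}m^2\leq k^2F/n^2$, with $F=0$ at both ends. This is an
inequality for a string of density $n^{-2}$, and $\theta$ is a Pr\"ufer angle
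for it. The levels attained on cycles form a light part of the string. The
optimality of the dumbbell thus corresponds to Kre\u{\i}n's principle
\cite{Kre55} that the fundamental tone is lowest when the heavy material lies
in the middle.
\end{remark}

Finally, we recover \cite[Corollary~6.7]{BKKM19}. The \emph{circumference} and
the \emph{girth} of $\Graph$ are the greatest and the least length of a
non-trivial closed path that repeats no edge. Both are taken to be zero for a
tree.

\begin{corollary}
If $\Graph$ has circumference $\mathfrak{c}$ and girth $g$, then
\[
  \lambda_2^N(\Graph)\geq\lambda_2^N(\tp{\mathfrak{c}})
  \geq\lambda_2^N(\tp{g}).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) first to $\Graph$, with $\Sub$ a longest such
path, and then to $\tp{\mathfrak{c}}$, with $\Sub$ an arc of length $g$ in its
loop.
\end{proof}

\end{document}
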